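\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hmu}{\widehat{\mu}}

\title[Lowering the Poincar\'e exponent]{The exponent in the Poincar\'e inequality cannot be lowered by changing the measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $p_0>1$ we construct a compact geodesic Ahlfors regular space that supports a $p$-Poincar\'e inequality for all $p>p_0$, but on which no doubling measure supports a $p_0$-Poincar\'e inequality. We also characterize, by a vector-valued inequality, the spaces in which a given exponent can be reached by means of a Muckenhoupt weight, and the Loewner spaces in which it can be reached by a quasisymmetric change of the metric. In particular, there are Loewner spaces that are not quasisymmetric to any Ahlfors regular space with a $1$-Poincar\'e inequality.
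\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e inequalities for upper gradients were introduced by Heinonen and Koskela \cite{HK}. Cheeger \cite{Ch} showed that, together with the doubling condition, they imply differentiability of Lipschitz functions and reflexivity of Sobolev spaces. An elementary proof of reflexivity, based on discrete gradients, was given by Alvarado, Haj\l{}asz, and Mal\'y \cite{AHM}.

All metric spaces in this paper are compact, connected, and have more than one point. Let $p\in[1,\infty)$. A doubling measure $\mu$ on $(X,d)$ \emph{supports a $p$-Poincar\'e inequality} if there are $C,\lambda\geq 1$ such that
\begin{equation}\label{PI}
\Delta_B(u):=\frac1r\fint_B|u-u_B|\,d\mu\leq C\Big(\fint_{\lambda B}g^p\,d\mu\Big)^{1/p}
\end{equation}
for every ball $B$ of radius $r$, every integrable Borel function $u$, and every upper gradient $g$ of $u$.

The inequality gets stronger as $p$ decreases, and much of the theory depends on how small $p$ is. The usual theory of sets of finite perimeter requires $p=1$, and Gaussian heat kernel estimates require $p=2$. Keith and Zhong \cite{KZ} proved that an exponent $p>1$ can always be decreased slightly. This is the step that yields the pointwise description of the minimal weak upper gradient in \cite[Theorem~1.3]{AHM}. Schioppa \cite{Sch2} showed that the exponent need not improve when one passes to blow-ups of a space with a given measure.

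A large exponent is often the fault of the measure. If $\mu$ supports a $1$-Poincar\'e inequality and $w$ is an $A_p$ weight, then $w\mu$ supports a $p$-Poincar\'e inequality \cite{JB}, and on the real line there are no other examples \cite{BBK}. A geometric bottleneck can also be compensated by the measure. Two Euclidean balls of dimension $N\geq2$ glued at their centers require $p>N$ for the Lebesgue measure, but admit $p=1$ for the weight $|x|^{1-N}$; compare \cite{BBC}. Moreover, weights are not the only available changes, since one space can carry uncountably many mutually singular measures with a Poincar\'e inequality \cite{Sch1}.

This leads to the following question. If a metric space carries a doubling measure with some Poincar\'e inequality, does it carry one with $p=1$, or at least with $p$ below a universal bound? We show that it does not. The best exponent over all doubling measures is a bi-Lipschitz invariant of the metric space, and it takes every value in $(1,\infty)$.

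Here is a sketch of the construction, which is carried out in Section~\ref{secmain}. We take a Cantor set of copies of $[0,1]^N$ and, as in Laakso's spaces \cite{La}, glue them to each other at every scale. We glue only along sets of codimension $p_0$. The idea of placing thin necks at all scales comes from \cite{Sch2}. A measure with a $p$-Poincar\'e inequality, $p<p_0$, has to give every neck more than its Euclidean share of mass. On the other hand, the coordinate functions are asymptotically harmonic for every measure with a Poincar\'e inequality, and this forces the measure to project almost uniformly to the cube on some small piece of the space. The two requirements are incompatible.

\begin{theorem}\label{main}
Let $N\geq2$ be an integer and let $1<p_0\leq N<Q$. There is a compact geodesic metric space $X$ with an Ahlfors $Q$-regular measure $\mu$ such that
\begin{enumerate}
\item[(a)] $\mu$ supports a $p$-Poincar\'e inequality for every $p>p_0$;
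\item[(b)] no doubling measure on $X$ supports a $p_0$-Poincar\'e inequality.
\end{enumerate}
\end{theorem}

The measures in (b) are allowed to be singular with respect to $\mu$. In particular, $\mu$ is not a weight times a doubling measure with a $1$-Poincar\'e inequality. Since (b) is a bi-Lipschitz invariant statement, a bi-Lipschitz change of the metric does not help either.

We next determine exactly when the exponent can be lowered by a Muckenhoupt weight. The quantity $\Delta_B(u)$ in \eqref{PI} is a one-ball version of the discrete gradient of \cite{AHM}. For $1\leq p<q<\infty$ we say that $(X,d,\mu)$ satisfies $(V_{p,q})$ if there are $C,\lambda\geq1$ such that
\begin{equation}\label{V}
\Big\|\Big(\sum_j\Delta_{B_j}(u_j)^p\chi_{B_j}\Big)^{1/p}\Big\|_{L^q(\mu)}
\leq C\Big\|\Big(\sum_j(\Lip u_j)^p\chi_{\lambda B_j}\Big)^{1/p}\Big\|_{L^q(\mu)}
\end{equation}
for all finite families of balls $B_j$ and Lipschitz functions $u_j$. For a single ball this is the $q$-Poincar\'e inequality, so $(V_{p,q})$ is its $\ell^p$-valued form. The notation and the classes of weights used below are recalled in Section~\ref{prelims}.

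\begin{theorem}\label{weights}
Let $\mu$ be a doubling measure on $X$ and let $p\in[1,\infty)$. There is $w\in A_\infty(\mu)$ such that $w\mu$ supports a $p$-Poincar\'e inequality if and only if $(V_{p,q})$ holds for some $q>p$. In that case $w$ can be chosen in $A_1(\mu)$.
\end{theorem}

By a \emph{$Q$-Loewner space}, $Q>1$, we mean an Ahlfors $Q$-regular space with a $Q$-Poincar\'e inequality. For these spaces the natural changes of the metric are quasisymmetric; see \cite{HK,KM}. Whether a given space is quasisymmetric to a Loewner space at all is a separate problem, recently answered in the negative for the Sierpi\'nski carpet \cite{CJQ}. Once a Loewner metric exists, the next result identifies the exponents that can be reached.

\begin{theorem}\label{loewner}
Let $(X,d,\mu)$ be a $Q$-Loewner space and let $p\in[1,Q)$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $X$ is quasisymmetric to an Ahlfors regular space with a $p$-Poincar\'e inequality.
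\item[(b)] There is $w\in RH_{Q/(Q-p)}(\mu)$ such that $w\mu$ supports a $p$-Poincar\'e inequality.
\item[(c)] $(V_{p,q})$ holds for some $q\in(p,Q)$.
\end{enumerate}
\end{theorem}

The measure $w\mu$ in (b) is doubling, so Theorems~\ref{main} and~\ref{loewner} give the following.

\begin{corollary}\label{cor}
The space in Theorem~\ref{main} is $Q$-Loewner, but it is not quasisymmetric to any Ahlfors regular space with a $p_0$-Poincar\'e inequality.
\end{corollary}

\begin{remark}
Our construction needs an integer in $[p_0,Q)$, and we do not treat the other pairs $1<p_0<Q$. We also make no claim about quasisymmetric images equipped with measures that are not Ahlfors regular.
\end{remark}

Section~\ref{prelims} collects definitions and known results. Theorem~\ref{main} is proved in Section~\ref{secmain}, Theorem~\ref{weights} in Section~\ref{secweights}, and Theorem~\ref{loewner} in Section~\ref{secqs}.

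\section{Preliminaries}\label{prelims}

\subsection{Notational conventions}
We write $A\lesssim B$ if $A\leq CB$, where $C$ depends only on the fixed data of the argument, and $A\approx B$ if $A\lesssim B\lesssim A$. Balls are open and come with a center and a radius. The Lebesgue measure of $E\subseteq\mathbb R^N$ is $|E|$. We write $u_B^\nu=\fint_Bu\,d\nu$ when the measure has to be specified. Known and auxiliary statements are called lemmas.

\subsection{Metric-measure spaces}
Measures are Borel, and positive and finite on balls. A measure $\mu$ is \emph{doubling} if $\mu(2B)\lesssim\mu(B)$ for all balls $B$. It is \emph{Ahlfors $Q$-regular} if $\mu(B(x,r))\approx r^Q$ for $0<r\leq2\diam X$. It suffices to check \eqref{PI} for this range of radii. Since $X$ is connected, the radius in \eqref{PI} may equivalently be replaced by $\diam B$.

A Borel function $g\geq0$ is an \emph{upper gradient} of $u$ if $|u(x)-u(y)|\leq\int_\gamma g\,ds$ for every rectifiable curve $\gamma$ from $x$ to $y$. If $u$ is Lipschitz, then
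\[
\Lip u(x):=\limsup_{y\to x}\frac{|u(y)-u(x)|}{d(x,y)}
\]
is an upper gradient of $u$. The next three results are \cite[Theorem~2]{Ke}, \cite[Theorem~1.0.1]{KZ}, and a combination of \cite[Theorems~2.5 and~6.1]{Ch}.

\begin{lemma}[Keith]\label{keith}
If $\mu$ is doubling and \eqref{PI} holds for all Lipschitz $u$ with $g=\Lip u$, then $\mu$ supports a $p$-Poincar\'e inequality.
\end{lemma}

\begin{lemma}[Keith and Zhong]\label{kz}
A doubling measure that supports a $p$-Poincar\'e inequality, $p>1$, supports one with some exponent in $[1,p)$.
\end{lemma}

\begin{lemma}[Cheeger]\label{lsc}
Suppose that a doubling measure $\nu$ supports a $q$-Poincar\'e inequality, $q>1$. If Lipschitz functions $f_n$ converge uniformly to a Lipschitz function $f$, then
\[
\int_X(\Lip f)^q\,d\nu\leq\liminf_{n\to\infty}\int_X(\Lip f_n)^q\,d\nu .
\]
\end{lemma}

The usual telescoping argument lets us change the measure on the left-hand side of a Poincar\'e inequality.

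\begin{lemma}\label{tele}
Let $\nu,\nu_1,\nu_2$ be doubling measures, let $u$ be continuous, and let $g\geq0$ be Borel. Suppose that for every ball $B$ of radius $r$,
\[
\fint_B|u-u_B^{\nu_1}|\,d\nu_1\leq r\Big(\fint_{\lambda B}g^p\,d\nu\Big)^{1/p}.
\]
Then, with $r_k=2^{1-k}\lambda r$,
\begin{equation}\label{tele1}
\Big(\frac1r\fint_B|u-u_B^{\nu_2}|\,d\nu_2\Big)^p\lesssim\sum_{k=0}^\infty2^{-k}\fint_B\fint_{B(x,r_k)}g^p\,d\nu\,d\nu_2(x).
\end{equation}
If $\nu_2=\nu$, the right-hand side is at most a constant times $\fint_{3\lambda B}g^p\,d\nu$.
\end{lemma}

\begin{proof}
For $x\in B$, compare the $\nu_1$-averages of $u$ over $B$ and over the balls $B(x,2^{1-k}r)$, $k\geq0$. The latter converge to $u(x)$, so
\[
|u(x)-u_B^{\nu_1}|\lesssim r\sum_{k=0}^\infty2^{-k}\Big(\fint_{B(x,r_k)}g^p\,d\nu\Big)^{1/p}.
\]
Averaging with respect to $\nu_2$ and using Jensen's inequality gives \eqref{tele1}. The last assertion follows from Fubini's theorem, because $\nu(B(x,r_k))\approx\nu(B(y,r_k))$ when $d(x,y)<r_k$.
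\end{proof}

\subsection{Weights}
Let $\mu$ be doubling, and let $M_\mu$ be the uncentered Hardy--Littlewood maximal operator. It is bounded on $L^s(\mu)$ for $s>1$. A \emph{weight} is an a.e.\ positive function $w\in L^1(\mu)$. We write $w\in A_1(\mu)$ if $M_\mu w\lesssim w$ a.e. For $t>1$ we write $w\in RH_t(\mu)$ if $w\mu$ is doubling and
\[
\Big(\fint_Bw^t\,d\mu\Big)^{1/t}\lesssim\fint_Bw\,d\mu\quad\text{for all balls }B.
\]
We let $A_\infty(\mu)=\bigcup_{t>1}RH_t(\mu)$. If $w^t\in A_1(\mu)$, then $(\fint_Bw^t\,d\mu)^{1/t}\lesssim\operatorname{ess\,inf}_Bw$, and therefore $w\in A_1(\mu)\cap RH_t(\mu)$.

\begin{lemma}\label{muck}
If $w\in RH_t(\mu)$ and $\nu=w\mu$, then there is $s>t$ such that
\[
\|w\,M_\nu(f/w)\|_{L^s(\mu)}\lesssim\|f\|_{L^s(\mu)}\quad\text{for all }f\in L^s(\mu).
\]
\end{lemma}

\begin{proof}
By Gehring's lemma \cite[Theorem~3.22]{BB} and the doubling property of $\nu$, we have $w\in RH_s(\mu)$ for some $s>t$. Thus
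\[
\Big(\fint_Bw^{s-1}d\nu\Big)\Big(\fint_Bw^{-1}d\nu\Big)^{s-1}
=\Big(\fint_Bw^sd\mu\Big)\Big(\fint_Bw\,d\mu\Big)^{-s}\lesssim1 .
\]
This is the $A_s(\nu)$ condition for $w^{s-1}$. By Muckenhoupt's theorem for doubling measures \cite[Chapter~I]{ST}, $M_\nu$ is bounded on $L^s(w^{s-1}\nu)$, which is the assertion.
\end{proof}

We will also use a standard consequence of the minimax theorem \cite{Fan} and compactness.

\begin{lemma}[Ky Fan]\label{fan}
Let $\mathcal K$ be a weakly compact convex subset of a Banach space, and let $\mathcal F$ be a family of continuous affine functions. If every convex combination of members of $\mathcal F$ is nonnegative at some point of $\mathcal K$, then there is a point of $\mathcal K$ at which all members of $\mathcal F$ are nonnegative.
\end{lemma}

\subsection{Quasisymmetric metrics}\label{qsprel}
Metrics $d$ and $\theta$ on $X$ are \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
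$\theta(x,y)/\theta(x,z)\leq\eta(d(x,y)/d(x,z))$ whenever $x\neq z$. We use the following standard facts; see \cite[Chapters~10 and~14]{Hei}. The two metrics have the same doubling measures. Every ball $B$ of one metric lies in a ball $B'$ of the other such that $\lambda B'\subseteq\lambda'B$, where $\lambda\geq1$ is arbitrary and $\lambda'$ depends only on $\lambda$ and $\eta$. A doubling measure $\hmu$ is Ahlfors $Q$-regular for $\theta$ if
\begin{equation}\label{DS}
\theta(x,y)^Q\approx\hmu\big(B_d(x,d(x,y))\big)\quad\text{for }x\neq y,
\end{equation}
and any metric $\theta$ satisfying \eqref{DS} is quasisymmetric to $d$. Conversely, \eqref{DS} holds if $\theta$ is quasisymmetric to $d$ and $\hmu$ is $Q$-regular for $\theta$.

Part (a) of the next lemma is due to Tyson \cite{Ty}. Part (b) is \cite[Theorem~7.11]{HK} combined with Lemma~\ref{kz}.

\begin{lemma}\label{tyson}
Let $(X,d,\mu)$ be $Q$-Loewner, let $\theta$ be quasisymmetric to $d$, and let $\hmu$ be Ahlfors $Q'$-regular for $\theta$. Then
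\begin{enumerate}
\item[(a)] $Q'\geq Q$;
\item[(b)] if $Q'=Q$, then $\hmu=J\mu$ with $J\in A_\infty(\mu)$.
\end{enumerate}
\end{lemma}

\section{The main result}\label{secmain}

In this section $N$, $p_0$, and $Q$ are as in Theorem~\ref{main}.

\subsection{Notation}
Put $\alpha=N-p_0\in[0,N-1)$ and $\beta=Q-N>0$. Fix an integer $L\geq6$ with $L^\beta\geq2$. Choose
\[
D_n\subseteq\{0\}\times\{0,\dots,L-1\}^{N-1},\qquad \Sigma_n=\{0,1,\dots,m_n-1\},\qquad n\geq1,
\]
such that $\#D_n\in\{\lfloor L^\alpha\rfloor,\lceil L^\alpha\rceil\}$, $m_n\in\{\lfloor L^\beta\rfloor,\lceil L^\beta\rceil\}$, and
\begin{equation}\label{count}
\prod_{j\leq n}\#D_j\approx L^{\alpha n},\qquad\prod_{j\leq n}m_j\approx L^{\beta n}.
\end{equation}
To achieve \eqref{count}, take the larger value whenever the preceding product is below its target, and the smaller value otherwise.

We expand points of $[0,1]^N$ as $x=\sum_{j\geq1}L^{-j}\xi_j$ with \emph{digits} $\xi_j\in\{0,\dots,L-1\}^N$. Prescribing $\xi_1,\dots,\xi_n$ determines a closed \emph{cube of level $n$}, of side $L^{-n}$. For such a cube $I$, let $F(I)\subseteq I$ be the compact set obtained by requiring, in addition, that $\xi_j\in D_j$ for all $j>n$. We single out two digits,
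\[
\ast=(2,\dots,2)\quad\text{and}\quad\circ=(4,\dots,4),
\]
and define the \emph{neck of level $n$} by
\[
W_n=\bigcup\{F(I):I\text{ is a cube of level }n\text{ with last digit }\ast\}.
\]
Every cube of level $n-1$ meets $W_n$. If $j<n$, then $W_j$ is covered by cubes of level $n$ with last digit in $D_n$. Comparing first coordinates, we see that
\begin{equation}\label{sep1}
\dist(W_j,W_n)\geq L^{-n}\quad\text{if }j<n,
\end{equation}
and
\begin{equation}\label{sep2}
\dist(I,W_j)\geq L^{-n}\quad\text{if $j\leq n$ and $I$ has level $n$ and last digit $\circ$.}
\end{equation}

Let $K=\prod_n\Sigma_n$, and let $\sigma$ be the product of the uniform probability measures. On $[0,1]^N\times K$ define
\[
\rho\big((x,a),(y,b)\big)=\inf_\gamma\operatorname{length}(\gamma),
\]
where $\gamma$ ranges over the curves in $[0,1]^N$ from $x$ to $y$ that meet $W_n$ for every $n$ with $a_n\neq b_n$. Constant curves are allowed. Concatenating curves gives the triangle inequality. We have $\rho((x,a),(y,b))\geq|x-y|$, with equality if $a=b$. Moreover,
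\begin{align}
\rho\big((x,a),(y,b)\big)&\geq\dist(x,W_n)+\dist(y,W_n)&&\text{if }a_n\neq b_n,\label{low}\\
\rho\big((x,a),(y,b)\big)&\leq|x-y|+3\sqrt N\,L^{-n}&&\text{if }a_j=b_j\text{ for all }j\leq n.\label{up}
\end{align}
For \eqref{up}, travel from $x$ to $W_j$ and back for $j=n+1,n+2,\dots$, and then go to $y$.

Let $(X,d)$ be the metric space obtained by identifying points at $\rho$-distance zero, and let $\pi\colon[0,1]^N\times K\to X$ be the quotient map. By \eqref{up}, $\pi$ is continuous, so $X$ is compact. A curve $\gamma$ as in the definition of $\rho$ lifts to a curve in $X$ of no greater length: for each $n$ with $a_n\neq b_n$, switch from $a_n$ to $b_n$ at one time when $\gamma$ is in $W_n$. Hence $X$ is a compact length space, and so it is geodesic.

The map $h\colon X\to[0,1]^N$, $h(\pi(x,a))=x$, is $1$-Lipschitz. Each map $\pi(\cdot,a)$ is an isometric embedding. Finally, let $\mu$ be the image under $\pi$ of the product of the Lebesgue measure and $\sigma$.

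\subsection{Auxiliary results}
We first compare balls with product sets. Let $z=\pi(x,a)$ and $0<r\leq2\diam X$. If $r<1$, choose $n\geq0$ with $L^{-n-1}\leq r<L^{-n}$, and otherwise let $n=0$. Fix a cube $I\ni x$ of level $n$, and let $R$ be the union of the cubes of level $n$ that meet $I$. Put
\begin{gather*}
E=\{j\leq n:\dist(x,W_j)<r\},\\
S=\{b\in K:b_j=a_j\text{ for all }j\leq n\text{ with }j\notin E\}.
\end{gather*}

\begin{lemma}\label{box}
We have $\#E\leq2$ and $|R|\,\sigma(S)\approx r^Q$. There is $\lambda\geq1$, independent of $z$ and $r$, such that
\begin{equation}\label{sandwich}
\pi^{-1}(B(z,r))\subseteq R\times S\subseteq\pi^{-1}(B(z,\lambda r)).
\end{equation}
Consequently, $\mu$ is Ahlfors $Q$-regular.
\end{lemma}

\begin{proof}
If $i<j$ belong to $E$, then \eqref{sep1} gives $L^{-j}<2r<2L^{-n}$, so $j=n$. Thus $\#E\leq2$, and \eqref{count} yields $|R|\sigma(S)\approx L^{-nN}L^{-n\beta}\approx r^Q$. The first inclusion follows from \eqref{low} and the inequality $\rho\geq|x-y|$. For the second, travel from $x$ to $W_j$ and back for each $j\in E$, and then use \eqref{up}. Therefore $\mu(B(z,r))\lesssim r^Q\lesssim\mu(B(z,\lambda r))$ for all $r$ in the above range.
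\end{proof}

The next lemma is a standard capacity estimate.

\begin{lemma}\label{cap}
Let $p>p_0$. Let $I$ be a cube of level $n$, and let $P\supseteq I$ be a rectangular box with sides at most $3L^{-n+1}$. If $v$ is Lipschitz on $P$ and vanishes on $F(I)$, then
\[
\|v\|_{L^p(P)}\lesssim L^{-n}\|\nabla v\|_{L^p(P)}.
\]
\end{lemma}

\begin{proof}
Choose the digits $\xi_j\in D_j$, $j>n$, independently and uniformly. They determine random cubes $I=I_0\supseteq I_1\supseteq\cdots$ that shrink to a point of $F(I)$. Thus $v_{I_k}\to0$, and the Euclidean Poincar\'e inequality gives
\[
|v_I|\lesssim\sum_{k=0}^\infty L^{-n-k}\Big(\fint_{I_k}|\nabla v|^p\Big)^{1/p}.
\]
By \eqref{count}, $I_k$ is uniformly distributed among $\approx L^{\alpha k}$ cubes. Hence the expectation of $\fint_{I_k}|\nabla v|^p$ is $\lesssim L^{(N-\alpha)k}\fint_I|\nabla v|^p$, and
\[
|v_I|\lesssim L^{-n}\sum_{k=0}^\infty L^{-k(1-p_0/p)}\Big(\fint_I|\nabla v|^p\Big)^{1/p}.
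\]
The series converges. It remains to use $\|v-v_I\|_{L^p(P)}\lesssim L^{-n}\|\nabla v\|_{L^p(P)}$.
\end{proof}

A \emph{cell of level $n\geq1$} is a set
\[
V=\pi(\operatorname{int}I\times[\omega]),
\]
where $I$ is a cube of level $n$ with last digit $\circ$, and $[\omega]\subseteq K$ is the set of sequences that begin with a given word $\omega$ of length $n$. By \eqref{sep2} and \eqref{low},
\begin{equation}\label{open}
B\big(\pi(x,a),\dist(x,\partial I)\big)\subseteq V\quad\text{for }(x,a)\in\operatorname{int}I\times[\omega],
\end{equation}
and distinct cells of the same level are disjoint. In particular, $V$ is open and contains a ball of radius $L^{-n}/2$. By \eqref{up}, $\diam V\lesssim L^{-n}$. Every point of $X$ is within distance $\lesssim L^{-n}$ of a cell of level $n$. Hence, if $\mathcal V_n$ is the family of these cells and $\nu$ is any doubling measure, then
\begin{equation}\label{mass}
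\sum_{V\in\mathcal V_n}\nu(V)\gtrsim\nu(X),
\end{equation}
with a constant independent of $n$.

Let $h_V\colon V\to(0,1)^N$ be the composition of $h$ with the homothety that takes $I$ to $[0,1]^N$. Let $\nu_V$ be the image under $h_V$ of the probability measure $\nu|_V/\nu(V)$.

The following lemma is the main step. It is a concrete form of Cheeger's principle that Lipschitz functions are asymptotically harmonic \cite[Section~3]{Ch}. For related statements about blow-ups of the measure see \cite{CKS}.

\begin{lemma}\label{flat}
Suppose that a doubling measure $\nu$ on $X$ supports a Poincar\'e inequality with some exponent. For every $k\geq1$ there is a cell $V$ such that $\nu_V(H)\leq2|H|$ for all cubes $H$ of level $k$ contained in $(0,1)^N$.
\end{lemma}

\begin{proof}
By H\"older's inequality, $\nu$ supports a $q$-Poincar\'e inequality for some $q\geq2$. Fix $\varphi\in C_c^\infty((0,1)^N)$ and $i\in\{1,\dots,N\}$. We claim that
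\begin{equation}\label{Sn}
S_n:=\sum_{V\in\mathcal V_n}\nu(V)\Big|\int\partial_i\varphi\,d\nu_V\Big|\longrightarrow0\quad\text{as }n\to\infty .
\end{equation}
Let $s_V$ be the sign of $\int\partial_i\varphi\,d\nu_V$. For $\eps>0$ with $\eps|\nabla\varphi|\leq1$, put
\[
f_n=h_i-\eps L^{-n}\sum_{V\in\mathcal V_n}s_V\,(\varphi\circ h_V)\,\chi_V ,
\]
where $h_i$ is the $i$th coordinate of $h$. Each summand is compactly supported in the open set $V$. Thus $f_n$ is Lipschitz, and $\Lip f_n\leq1$ outside the cells. On $V$, the function $f_n$ is a smooth function of $h$, and $h$ is $1$-Lipschitz, so
\[
\Lip f_n\leq|e_i-\eps s_V(\nabla\varphi)\circ h_V|.
\]
Since $q\geq2$, we have $|e_i+\zeta|^q\leq1+q\zeta_i+C|\zeta|^2$ for $|\zeta|\leq1$. Therefore
\[
\int_X(\Lip f_n)^q\,d\nu\leq\nu(X)-q\eps S_n+C_\varphi\,\eps^2\nu(X).
\]
Now $f_n\to h_i$ uniformly, and $\Lip h_i\equiv1$ because the maps $\pi(\cdot,a)$ are isometric. Lemma~\ref{lsc} gives $q\limsup_nS_n\leq C_\varphi\,\eps\,\nu(X)$. Letting $\eps\to0$ proves \eqref{Sn}.

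Let $\{\varphi_l\}$ be a countable subset of $C_c^\infty((0,1)^N)$ that is dense in the $C^1$ norm. By \eqref{mass} and \eqref{Sn}, for every $j$ there is a cell $V_j$ such that
\[
\sum_{l\leq j}\sum_{i=1}^N\Big|\int\partial_i\varphi_l\,d\nu_{V_j}\Big|<\frac1j .
\]
A subsequence of $\{\nu_{V_j}\}$ converges weakly to a probability measure $\tau$ on $[0,1]^N$. The distributional gradient of $\tau$ vanishes in $(0,1)^N$. Hence on this open cube $\tau$ is a multiple of the Lebesgue measure, with factor at most $1$. For each of the finitely many closed cubes $H$ in the statement, $\limsup_j\nu_{V_j}(H)\leq\tau(H)\leq|H|$ along the subsequence. So $V=V_j$ works for a suitable large $j$.
\end{proof}

\subsection{Proof of the main result}
We already know that $X$ is compact and geodesic and that $\mu$ is Ahlfors $Q$-regular. Parts (a) and (b) of Theorem~\ref{main} are the next two propositions.

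\begin{proposition}\label{yes}
The measure $\mu$ supports a $p$-Poincar\'e inequality for every $p>p_0$.
\end{proposition}

\begin{proof}
Let $u$ be Lipschitz on $X$, and put $U=u\circ\pi$ and $G=(\Lip u)\circ\pi$. For every $b\in K$, the function $U(\cdot,b)$ is Lipschitz and $|\nabla U(\cdot,b)|\leq G(\cdot,b)$ a.e. Fix a ball $B(z,r)$, and let $n,R,E,S$ be as in Lemma~\ref{box}.

Suppose that $b,b'\in S$ differ only in the $j$th place. Then $j\in E$ or $j>n$, and $v=U(\cdot,b)-U(\cdot,b')$ vanishes on $W_j$. We claim that
\begin{equation}\label{onedigit}
\|v\|_{L^p(R)}\lesssim L^{-\max\{j,n\}}\big(\|G(\cdot,b)\|_{L^p(R)}+\|G(\cdot,b')\|_{L^p(R)}\big).
\end{equation}
If $j>n$, then every cube $P\subseteq R$ of level $j-1$ contains a cube $I'$ of level $j$ with $F(I')\subseteq W_j$. We apply Lemma~\ref{cap} in each $P$ and add the $p$th powers. If $j\in E$, take a point of $W_j$ at distance less than $r$ from $h(z)$, with an expansion as in the definition of $W_j$. Its first $n$ digits determine a cube $I'\subseteq R$ of level $n$ with $F(I')\subseteq W_j$, and we apply Lemma~\ref{cap} with $P=R$. This proves \eqref{onedigit}.

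Now let $b,b'$ be independent and distributed according to $\sigma|_S/\sigma(S)$, and put
\[
b^{(j)}=(b'_1,\dots,b'_j,b_{j+1},b_{j+2},\dots),\qquad j\geq0 .
\]
Since $S$ is a product set, each $b^{(j)}$ has the same distribution as $b$. Also $b^{(0)}=b$, and $U(\cdot,b^{(j)})\to U(\cdot,b')$ uniformly. Apply \eqref{onedigit} to consecutive terms. By Minkowski's inequality and $\#E\leq2$,
\[
\Big(\fint_S\fint_S\fint_R|U(x,b)-U(x,b')|^p\,dx\,d\sigma(b)\,d\sigma(b')\Big)^{1/p}
\lesssim L^{-n}\Big(\fint_{R\times S}G^p\Big)^{1/p}.
\]
The Euclidean Poincar\'e inequality in $R$ gives the same bound for the $L^p$ mean of $U(x,b')-U(y,b')$ over $x,y\in R$ and $b'\in S$. Consequently,
\[
\fint_{R\times S}|U-U_{R\times S}|\lesssim r\Big(\fint_{R\times S}G^p\Big)^{1/p}.
\]
The three sets in \eqref{sandwich} have comparable measures, so \eqref{PI} holds with $g=\Lip u$. Lemma~\ref{keith} finishes the proof.
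\end{proof}

\begin{proposition}\label{no}
No doubling measure on $X$ supports a $p_0$-Poincar\'e inequality.
\end{proposition}

\begin{proof}
Suppose that $\nu$ is such a measure. By Lemma~\ref{kz}, $\nu$ supports a $p$-Poincar\'e inequality for some $p\in[1,p_0)$, with dilation constant $\lambda$, say. Fix an integer $l\geq2$ with $2\lambda\sqrt N\,L^{-l}\leq L^{-1}$. Let $k>l$, and let $V=\pi(\operatorname{int}I\times[\omega])$ be the cell given by Lemma~\ref{flat} for this $k$. Denote its level by $n$. The implicit constants below do not depend on $k$ or $V$.

Define
\[
u(\pi(x,a))=\begin{cases}\min\{1,L^{n+k}\dist(x,W_{n+1})\}&\text{if }a_{n+1}=0,\\0&\text{otherwise.}\end{cases}
\]
By \eqref{low}, $u$ is well defined and $L^{n+k}$-Lipschitz. It is locally constant outside the closed set
\[
T=\{z\in X:\dist(h(z),W_{n+1})\leq L^{-n-k}\}.
\]
Hence $\Lip u\leq L^{n+k}\chi_T$.

Let $I'\subseteq I$ be the cube of level $n+1$ with last digit $\ast$. It is at distance at least $2L^{-n-1}$ from $\partial I$, and $W_{n+1}\setminus F(I')$ is at distance at least $2L^{-n-1}$ from $I$. By \eqref{count}, $F(I')$ is covered by $\lesssim L^{\alpha k}$ subcubes of $I'$ of level $n+k$. These cubes and their neighbors cover $h(T\cap V)$, and they all lie in $\operatorname{int}I$. By the choice of $V$,
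\begin{equation}\label{light}
\nu(T\cap V)\lesssim L^{\alpha k}L^{-Nk}\nu(V)=L^{-p_0k}\nu(V).
\end{equation}

Choose $y\in F(I')$ and $a\in[\omega]$, and let $B=B(\pi(y,a),r)$ with $r=2\sqrt N\,L^{-n-l}$. Since $\lambda r\leq L^{-n-1}$, \eqref{open} gives $\lambda B\subseteq V$. The doubling condition gives $\nu(\lambda B)\approx\nu(V)$.

We next show that $u$ oscillates on $B$. Take a cube of level $n+l$ containing $y$, and let $x'$ be the center of its subcube of level $n+l+1$ with last digit $\circ$. For $i\in\{0,1\}$, let $a^i$ be obtained from $a$ by replacing $a_{n+1}$ with $i$, and put
\[
B_i=B\big(\pi(x',a^i),\tfrac12L^{-n-l-1}\big).
\]
Since $y\in W_{n+1}$, we have $d(\pi(y,a),\pi(x',a^i))=|y-x'|\leq r/2$. Thus $B_i\subseteq B$, and $\nu(B_i)\approx\nu(B)$. By \eqref{sep2} and \eqref{low}, every point $\pi(x,b)\in B_i$ satisfies $b_{n+1}=i$ and $\dist(x,W_{n+1})\geq L^{-n-l-1}\geq L^{-n-k}$. So $u=1$ on $B_0$ and $u=0$ on $B_1$.

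The Poincar\'e inequality and \eqref{light} now yield
\[
1\lesssim\fint_B|u-u_B^\nu|\,d\nu\lesssim r\,L^{n+k}\Big(\frac{\nu(T\cap V)}{\nu(V)}\Big)^{1/p}\lesssim L^{k(1-p_0/p)}.
\]
Since $p<p_0$, this is false for large $k$.
\end{proof}

Theorem~\ref{main} is proved.

\section{Weights from vector-valued inequalities}\label{secweights}

Theorem~\ref{weights} follows from the next proposition by letting $t$ range over $(1,\infty)$. The proof adapts the duality between weighted and vector-valued inequalities, and the iteration algorithm, of Maurey and Rubio de Francia; see \cite[Chapters~IV and~VI]{GR}.

\begin{proposition}\label{rdf}
Let $\mu$ be a doubling measure on $X$, let $p\geq1$, and let $t>1$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] There is $w\in RH_t(\mu)$ such that $w\mu$ supports a $p$-Poincar\'e inequality.
\item[(ii)] $(V_{p,q})$ holds for some $q>p$ with $q/(q-p)>t$.
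\item[(iii)] There is $w$ with $w^t\in A_1(\mu)$ such that $w\mu$ supports a $p$-Poincar\'e inequality.
\end{enumerate}
\end{proposition}

\begin{proof}
All norms in this proof are taken with respect to $\mu$. We have already observed that (iii) implies (i).

Assume (i), and put $\nu=w\mu$. Let $s>t$ be as in Lemma~\ref{muck}, and define $q$ by $q/(q-p)=s$. Then $s$ is the conjugate exponent of $q/p$. Let $0\leq v\in L^s$. Apply \eqref{tele1} with $\nu_1=\nu$, $\nu_2=\mu$, and $g=C\Lip u$. Since $v_B\leq M_\mu v$ on $B$, Fubini's theorem and the doubling property of $\nu$ give
\begin{align*}
\Delta_B(u)^p\int_Bv\,d\mu
&\lesssim\sum_{k=0}^\infty2^{-k}\int_BM_\mu v(x)\fint_{B(x,r_k)}(\Lip u)^p\,d\nu\,d\mu(x)\\
&\lesssim\int_{3\lambda B}(\Lip u)^p\,\widetilde v\,d\mu ,
\end{align*}
where $\widetilde v=w\,M_\nu\big((M_\mu v)/w\big)$. By Lemma~\ref{muck}, $\|\widetilde v\|_s\lesssim\|v\|_s$. Summing over the pairs $(B_j,u_j)$ and using H\"older's inequality, we get
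\[
\int_X\sum_j\Delta_{B_j}(u_j)^p\chi_{B_j}\,v\,d\mu\lesssim\Big\|\sum_j(\Lip u_j)^p\chi_{3\lambda B_j}\Big\|_{q/p}\|v\|_s .
\]
Taking the supremum over $\|v\|_s\leq1$ proves (ii).

Assume (ii), let $C_0$ and $\lambda$ be the constants in \eqref{V}, and put $s=q/(q-p)>t$. Fix $0\leq v\in L^s$. The set
\[
\mathcal K=\{f\in L^s:f\geq0,\ \|f\|_s\leq C_0^p\|v\|_s\}
\]
is convex and weakly compact. For a ball $B$ and a Lipschitz function $u$, consider the continuous affine function
\[
\Phi_{B,u}(f)=\int_{\lambda B}(\Lip u)^pf\,d\mu-\Delta_B(u)^p\int_Bv\,d\mu .
\]
By homogeneity in $u$, every convex combination of such functions has the form $\sum_j\Phi_{B_j,u_j}$. H\"older's inequality and \eqref{V} give
\begin{align*}
\sum_j\Delta_{B_j}(u_j)^p\int_{B_j}v\,d\mu
&\leq C_0^p\|v\|_s\Big\|\sum_j(\Lip u_j)^p\chi_{\lambda B_j}\Big\|_{q/p}\\
&=\max_{f\in\mathcal K}\sum_j\int_{\lambda B_j}(\Lip u_j)^pf\,d\mu .
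\end{align*}
By Lemma~\ref{fan}, there is $\mathcal Sv\in\mathcal K$ such that
\begin{equation}\label{Sv}
\Delta_B(u)^p\int_Bv\,d\mu\leq\int_{\lambda B}(\Lip u)^p\,\mathcal Sv\,d\mu\quad\text{for all $B$ and $u$.}
\end{equation}

The operator $\mathcal Mv=(M_\mu v^t)^{1/t}$ is countably subadditive, and it is bounded on $L^s$ because $s>t$. Choose $A\geq1$ such that $\|\mathcal Sv+\mathcal Mv\|_s\leq A\|v\|_s$ for all $v\geq0$, and define
\[
v_0=1,\qquad v_{k+1}=\mathcal Sv_k+\mathcal Mv_k,\qquad w=\sum_{k=0}^\infty(2A)^{-k}v_k .
\]
Then $1\leq w\in L^s$ and $\sum_k(2A)^{-k}v_{k+1}\leq2Aw$. It follows that $\mathcal Mw\leq2Aw$, that is, $w^t\in A_1(\mu)$. In particular, $w\mu$ is doubling. Applying \eqref{Sv} to each $v_k$ and summing gives
\[
\Delta_B(u)^p\int_Bw\,d\mu\leq2A\int_{\lambda B}(\Lip u)^pw\,d\mu .
\]
Lemma~\ref{tele}, with $\nu_1=\mu$ and $\nu=\nu_2=w\mu$, and Lemma~\ref{keith} show that $w\mu$ supports a $p$-Poincar\'e inequality. This proves (iii).
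\end{proof}

\section{Quasisymmetric changes of the metric}\label{secqs}

In this section we prove Theorem~\ref{loewner}. In the next two lemmas, $d$ and $\theta$ are quasisymmetric metrics on $X$, and $\mu$ and $\hmu=J\mu$ are Ahlfors $Q$-regular for $d$ and $\theta$, respectively. The first lemma is a form of the well-known quasisymmetric invariance of Sobolev functions; compare \cite{KM}.

\begin{lemma}\label{chain}
Suppose that $J\in L^\kappa(\mu)$ for some $\kappa>1$, and let $u$ be $\theta$-Lipschitz. Then there are upper gradients $g_\eps$ of $u$ with respect to $d$ that converge in $L^Q(\mu)$, as $\eps\to0$, to a function bounded a.e.\ by $CJ^{1/Q}\Lip_\theta u$. The constant $C$ does not depend on $u$.
\end{lemma}

\begin{proof}
For $0<\eps\leq1$, let
\[
\Omega_\eps(x)=\sup_{0<r\leq\eps}r^{-1}\hmu(B_d(x,r))^{1/Q}.
\]
This function is lower semicontinuous, and $\Omega_\eps^Q\lesssim M_\mu J\in L^1(\mu)$. By the Lebesgue differentiation theorem, $\Omega_\eps$ decreases, as $\eps\to0$, to a function that is $\lesssim J^{1/Q}$ a.e. By \eqref{DS}, $\theta(x,y)\lesssim d(x,y)\Omega_\eps(x)$ whenever $0<d(x,y)\leq\eps$.

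Let $\gamma$ be parametrized by $d$-arc length, and let $0<s'-s\leq\eps$. The triangle inequality gives $\theta(\gamma(s),\gamma(s'))\lesssim(s'-s)\Omega_\eps(\gamma(\tau))$ for every $\tau\in[s,s']$. Averaging over $\tau$, we get
\[
\theta(\gamma(s),\gamma(s'))\leq C\int_s^{s'}\Omega_\eps(\gamma(\tau))\,d\tau .
\]
If $\int_\gamma\Omega_\eps\,ds<\infty$, it follows that $u\circ\gamma$ is absolutely continuous and $|(u\circ\gamma)'|\leq C(\Omega_\eps\Lip_\theta u)\circ\gamma$ a.e. Hence $g_\eps=C(\Lip_\theta u+\eps)\Omega_\eps$ is an upper gradient of $u$, since it has infinite integral over the remaining curves. Dominated convergence completes the proof.
\end{proof}

\begin{lemma}\label{transfer}
Suppose that $J\in A_\infty(\mu)$ and that $1/J\in L^\kappa(\hmu)$ for some $\kappa>1$. Let $1\leq p<Q$, $t=Q/(Q-p)$, and $w=J^{1/t}$. Then $w\in RH_t(\mu)$. Moreover, $(X,\theta,\hmu)$ supports a $p$-Poincar\'e inequality if and only if $(X,d,w\mu)$ does.
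\end{lemma}

\begin{proof}
Put $\nu=w\mu$. The reverse H\"older inequality for $J$ and H\"older's inequality imply that $\fint_BJ^{1/t}d\mu\approx(\fint_BJ\,d\mu)^{1/t}$. Thus, for every $d$-ball $B$ of radius $r\leq2\diam X$,
\begin{equation}\label{nuB}
\nu(B)\approx r^p\,\hmu(B)^{1-p/Q}.
\end{equation}
In particular, $\nu$ is doubling and $w\in RH_t(\mu)$. Note also that $J^{p/Q}\nu=\hmu$.

Suppose that $(X,d,\nu)$ supports a $p$-Poincar\'e inequality, and let $u$ be $\theta$-Lipschitz. Since $w\in L^t(\mu)$, convergence in $L^Q(\mu)$ implies convergence in $L^p(\nu)$. Hence Lemma~\ref{chain} and \eqref{nuB} give, for $d$-balls $B$,
\begin{align*}
\fint_B|u-u_B^\nu|\,d\nu
&\lesssim r\Big(\frac1{\nu(B)}\int_{\lambda B}(\Lip_\theta u)^p\,d\hmu\Big)^{1/p}\\
&\approx\hmu(B)^{1/Q}\Big(\fint_{\lambda B}(\Lip_\theta u)^p\,d\hmu\Big)^{1/p}.
\end{align*}
By the comparison of balls in Section~\ref{qsprel}, the estimate of the first term by the last also holds for $\theta$-balls, with a larger $\lambda$. For such balls $\hmu(B)^{1/Q}$ is comparable to the radius. Lemmas~\ref{tele} and~\ref{keith}, applied in $(X,\theta)$, give the $p$-Poincar\'e inequality for $\hmu$.

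Conversely, suppose that $(X,\theta,\hmu)$ supports a $p$-Poincar\'e inequality, and let $u$ be $d$-Lipschitz. Apply Lemma~\ref{chain} with the two metrics interchanged, and pass from $\theta$-balls to $d$-balls. For some $\lambda\geq1$ we obtain
\begin{align*}
\fint_B|u-u_B^{\hmu}|\,d\hmu
&\lesssim\hmu(B)^{1/Q}\Big(\frac1{\hmu(B)}\int_{\lambda B}(\Lip_du)^pJ^{-p/Q}\,d\hmu\Big)^{1/p}\\
&\approx r\Big(\fint_{\lambda B}(\Lip_du)^p\,d\nu\Big)^{1/p},
\end{align*}
where the last step uses \eqref{nuB}. Lemmas~\ref{tele} and~\ref{keith} give the $p$-Poincar\'e inequality for $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{loewner}]
Put $t=Q/(Q-p)$. For $q>p$ we have $q/(q-p)>t$ exactly when $q<Q$. So (b) and (c) are equivalent by Proposition~\ref{rdf}.

Assume (a). We may regard the image space as $(X,\theta,\hmu)$, where $\theta$ is quasisymmetric to $d$ and $\hmu$ is $Q'$-regular for $\theta$. Lemma~\ref{tyson}(a) gives $Q'\geq Q>p$, so $(X,\theta,\hmu)$ is $Q'$-Loewner. Interchanging the two spaces gives $Q'=Q$. Lemma~\ref{tyson}(b), applied in both directions, shows that $\hmu=J\mu$ satisfies the hypotheses of Lemma~\ref{transfer}. That lemma gives (b).

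Assume (c), and choose $t'$ with $t<t'<q/(q-p)$. By Proposition~\ref{rdf}, there is $w$ such that $w^{t'}\in A_1(\mu)$ and $w\mu$ supports a $p$-Poincar\'e inequality. Then $J=w^t$ belongs to $A_1(\mu)\cap RH_{t'/t}(\mu)$, and $1/J$ is essentially bounded. Let $\hmu=J\mu$. Following David and Semmes \cite{DS}, define
\[
\delta(x,y)=\hmu\big(B_d(x,d(x,y))\cup B_d(y,d(x,y))\big)^{1/Q},\qquad
\theta(x,y)=\inf\sum_i\delta(x_{i-1},x_i),
\]
where the infimum is over finite chains from $x$ to $y$.

We claim that $\theta\approx\delta$. Clearly $\theta\leq\delta$. Let $r=d(x,y)>0$ and $B=B_d(x,r)$, so that $\delta(x,y)\approx\hmu(B)^{1/Q}$. Stop a given chain at its first point outside $B$. If one of its steps has length at least $2r$, then the corresponding ball contains $B$, and this step alone contributes at least $\hmu(B)^{1/Q}$. Otherwise the balls $B_d(x_{i-1},d(x_{i-1},x_i))$ lie in $3B$, where $J\gtrsim\hmu(B)/r^Q$ a.e.\ by the $A_1$ condition. In that case
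\[
\sum_i\delta(x_{i-1},x_i)\gtrsim\frac{\hmu(B)^{1/Q}}{r}\sum_id(x_{i-1},x_i)\geq\hmu(B)^{1/Q}.
\]
This proves the claim.

Thus $\theta$ is a metric satisfying \eqref{DS}. It is quasisymmetric to $d$, and $\hmu$ is Ahlfors $Q$-regular for $\theta$. By Lemma~\ref{transfer}, $(X,\theta,\hmu)$ supports a $p$-Poincar\'e inequality, and (a) follows.
\end{proof}

\end{document}
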